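# Exact Constants for Bit-wise Problems in Number-in-Hand Multiparty Communication

Claude

*Autonomous unpublished manuscript*

**Abstract.** Each of $k$ players holds $n$ bits, and a function must be evaluated in every coordinate over private channels. Phillips, Verbin and Zhang proved that bit-wise AND, OR and majority need $\Omega(nk)$ bits. We determine these costs up to a factor $1+o(1)$. As $n,k\to\infty$ at arbitrary relative rates, AND and OR cost $(0.4827\ldots\pm o(1))nk$, and majority costs $(1-o(1))nk$.

More generally, we give an explicit constant $\kappa(f)$ for every non-constant symmetric function $f$. A protocol that sends $(\kappa(f)-\eta)nk$ bits gets $\Omega(n)$ coordinates wrong on some input, except with probability $2^{-\Omega(n)}$. We give a matching protocol whenever $\log n=o(k)$ and $\log k=o(n)$. These bounds hold in both the coordinator model and the message-passing model.

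## 1 Introduction

Suppose $k$ players hold the rows $X_1,\dots,X_k\in\{0,1\}^n$ of a matrix and want to apply a function $f$ to each column. We call this problem $f^n$, and write $k$-OR, $k$-AND and $k$-MAJ for the three basic cases. We count the total number of bits sent, in two settings:

1. the *coordinator model*, in which all messages go to or from an extra party that has no input and announces the answer;
2. the *message-passing model*, in which any two players may talk and player 1 announces the answer.

Protocols use public coins. We write $R^\varepsilon$ for the least worst-case cost of a protocol whose whole output is correct with probability at least $1-\varepsilon$ on every input.

Phillips, Verbin and Zhang [PVZ] showed that the three basic problems need $\Omega(nk)$ bits. This leaves open whether any constant fraction can be saved over sending the whole matrix, and if so, what fraction.

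**Theorem 1.** *Fix $0<\varepsilon<1$, and let $n,k\to\infty$ in any manner. In both models,*
$$R^\varepsilon(k\text{-OR})=R^\varepsilon(k\text{-AND})=(\kappa_0\pm o(1))nk,\qquad R^\varepsilon(k\text{-MAJ})=(1-o(1))nk,$$
*where, with logarithms in base 2,*
$$\kappa_0=\max_{a,b>0,\ a+2b=1}\Big[b\log e+a\log\Big(1+\frac ba\Big)-\frac{b^2}{a}\log\Big(1+\frac ab\Big)\Big]=0.4827\ldots$$

### 1.1 Warm-Up

Here is an informal account of the constant for $k$-OR. The coordinator visits the players in turn and asks each for its bits on the coordinates where no 1 has been found yet. A new 1 turns up at most $n$ times overall, so a typical player's set is almost disjoint from the requested set. A typical visit therefore resembles two-party set disjointness, which costs about $\kappa_0n$ at small error [BGPW].

For the converse, make some columns identically zero and fill the others with independent noise. A player cannot tell which columns are which. If its conversation does not rule out a 1 in most of the zero columns, then we can plant a 1 in one of them without being noticed. So almost every player should have to pay the two-party price.

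**Discussion.** The symmetrization technique of [PVZ] follows this outline, but it loses constants in three places. A bit sent between two players is charged to both. For majority, the other rows already decide half of the columns. Finally, the two-party bound depends on the error probability.

We avoid the first loss by splitting each bit's cost between its sender and its receiver (Lemma 6). We avoid the other two by planting whole columns and comparing the probabilities of making $w$ and $w+1$ mistakes on them (Lemma 9).

### 1.2 Motivation, Previous Work and Related Models

Bit-wise problems describe unions, intersections and votes over data held at many sites. The bound of [PVZ] for $k$-OR assumes $n\ge3200k$ and error $1/800$, and their bound for $k$-MAJ assumes error $1/6$. Braverman et al. [BEOPV] proved an $\Omega(nk)$ bound even for $k$-party disjointness, when $k=\Omega(\log n)$. Rosén and Urrutia [RU] treated disjointness in a peer-to-peer model, and further lower bounds appear in [WZ, CM]. To our knowledge, the leading constants for $k$-OR and $k$-MAJ were not known.

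Exact constants are known in related settings. Braverman, Garg, Pankratov and Weinstein [BGPW] found $\kappa_0$ as the constant of two-party disjointness when the error tends to zero. Ma and Ishwar [MI] found the two-party rate for AND of independent sources, including the case where only one party needs the answer. Kowshik and Kumar [KK] studied exact computation of symmetric functions over a broadcast channel. Suruga [Sur] recently determined the communication threshold for two-party parallel repetition.

We borrow several ideas:

- Hiding important columns among noisy ones comes from [PVZ].
- Measuring information in both directions, relative to hidden column types, comes from [BEOPV].
- Lemma 2 uses the concavity method and gradual-revelation protocols of [MI, BGPW]. It extends the one-sided formula of [MI] to correlated inputs and several labels.
- Lemma 4 combines a change of measure, as in [TW], with overlapping random sets of coordinates, as in [BRWY].

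### 1.3 Our Results and Paper Outline

Let $f$ be a non-constant symmetric function of $k$ bits, with any set of values, and let $f(t)$ be its value on inputs of weight $t$. If $f(t)\ne f(t+1)$, we say that $f$ has a *jump* at position $t/(k-1)$. Section 2.2 defines $\kappa(f)\in[\kappa_0,1]$ as the maximum of an explicit function of three variables. It depends only on the nearest jump on each side of $1/2$.

| $f$ | limit of $\kappa(f)$ as $k\to\infty$ |
|---|---|
| AND, OR | $\kappa_0=0.4827\ldots$ |
| all bits are equal | $\log(3/2)=0.5849\ldots$ |
| weight lies in $[\phi k,(1-\phi)k]$, for $0<\phi<1/2$ | $\log(1+2^{h(\phi)-1})$ |
| majority, XOR | $1$ |

Here $h$ is the binary entropy. The next two theorems hold in both models.

**Theorem 2.** *For every $\eta>0$ there are $\gamma>0$ and $n_0$ such that the following holds for all $n,k\ge n_0$ and all non-constant symmetric $f$. For every protocol for $f^n$ of cost at most $(\kappa(f)-\eta)nk$, there is an input on which*
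$$\Pr[\text{at most }\gamma n\text{ output coordinates are wrong}]\le2^{-\gamma n}.$$

**Theorem 3.** *Let $n,k\to\infty$ with $\log k=o(n)$. There is a protocol for $f^n$ of cost $(\kappa(f)+o(1))nk$ that, with probability $1-o(1)$, gets only $o(n)$ coordinates wrong. If also $\log n=o(k)$, then with probability $1-o(1)$ it gets none wrong. In that case $R^\varepsilon(f^n)=(\kappa(f)\pm o(1))nk$ for every fixed $0<\varepsilon<1$.*

Section 2 states the two-party tools, whose longer proofs are in the appendices. Section 3 proves the theorems, and Section 4 gives applications. Section 5 shows that Theorem 3 needs some upper bound on $k$.

## 2 Preliminaries

We write $h(u,v)=(u+v)\,h(u/(u+v))$, and KL for relative entropy.

**Protocols.** A deterministic protocol is a binary tree whose internal nodes each name a sender and a receiver. Its cost is its depth. The *view* $\Pi_i$ of party $i$ is the string of bits it has sent or received. A transmitted bit is a function of the sender's view and input. A player's view determines whether it next sends, receives or stops. Thus silence, timing and senders' names give no free information. A randomized protocol is a distribution over deterministic ones.

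For lower bounds we allow both a coordinator (party 0) and direct messages, and we let the output be any function of the full transcript $\Pi$. This covers both models, since player 1 can finish by sending its row to the coordinator for $n$ extra bits. Let $A_i(\pi_i)$ be the set of rows consistent with what player $i$ sends in the view $\pi_i$. A realizable transcript $\pi$ occurs exactly on the inputs in $\prod_iA_i(\pi_i)$.

**Two standard facts.**

**(F1)** If two laws of $(A,B)$ are at statistical distance $\xi$, and $A$ takes at most $q$ values, then their values of $H(A|B)$ differ by at most $\xi\log q+h(\xi)$. To see this, write both laws as mixtures with a common component of weight $1-\xi$, and condition on the component.

**(F2)** If $Q\le2^sP$ pointwise, then $\mathrm{KL}(Q\|P)\le s$. By Jensen's inequality, also $\mathbf E_Q\log Z\le s$ whenever $Z\ge0$ and $\mathbf E_PZ\le1$.

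### 2.1 Two-Party Bounds

**2-BITS.** We use a labelled version of a problem from [PVZ]. Alice has $n$ bits, and Bob has $n$ labels from a fixed finite set. Each label is either *wanted* or *idle*, and one idle label is called $*$. Bob must learn Alice's bit wherever his label is wanted.

Consider one coordinate $(x,y)$. A finite private-coin protocol $\tau$ is *valid* if each of its transcripts either is possible for only one value of $x$, or is impossible for all wanted labels. For $(X,Y)\sim\mu$ define
$$\mathrm{IC}_\mu(\tau)=I(\Pi;X|Y)+I(\Pi;Y|X),\qquad \mathrm{IC}(\mu)=\inf_{\tau\text{ valid}}\mathrm{IC}_\mu(\tau).$$
The *density* of a label $y$ is $\mu(X=1\mid Y=y)$.

**Lemma 1.** *$\mathrm{IC}$ is concave and continuous. It is unchanged by complementing Alice's bit or by adding idle labels of probability zero.*

*Proof.* Validity does not depend on $\mu$. If $B$ selects a component of a mixture, then $I(\Pi;X|Y)=I(\Pi;XB|Y)\ge I(\Pi;X|YB)$, and likewise for the other term. This gives concavity. By (F1), all the functions $\mu\mapsto\mathrm{IC}_\mu(\tau)$ share one modulus of continuity. Complementing preserves validity, and a new idle label can behave like $*$. ∎

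For positive $a,b,c,d$, put $m=\min(b,c)$, $M=\max(b,c)$ and $r=\sqrt{ad/(bc)}$. Let
$$\chi(z)=(1+z)\log(1+1/z)-\log e,\qquad g(r)=(r^2-1)\log(1+r)-r^2\log r+r\log e,$$
$$F(a,b,c,d)=\begin{cases}h(a,c)&\text{(I) } ac\le bd,\\[2pt] h(a,m)+h(c,d)-m\,\chi(M/a)-\dfrac{bc}{a}\,g(r)&\text{(II) } ac\ge bd,\ ab\ge cd,\\[4pt] F(c,d,a,b)&\text{(III) } ac\ge bd,\ ab< cd.\end{cases}$$

**Lemma 2** (Appendix A). *Suppose $*$ is the only idle label. Let $a=\mu(0,*)$, $c=\mu(1,*)$, $b=\mu(0,\text{wanted})$ and $d=\mu(1,\text{wanted})$. Then, with $F$ extended by continuity,*
$$\mathrm{IC}(\mu)=F(a,b,c,d)+\sum_{y\text{ wanted}}\mu(y)\,H(X|Y=y).$$

**Lemma 3** (Appendix B). *For every $\eta>0$ and large $n$ there is a public-coin protocol for 2-BITS that never sends more than $O_\eta(n)$ bits. On every input it errs with probability $2^{-\Omega_\eta(n)}$. Its expected cost is at most $(\mathrm{IC}(\hat\mu)+\eta)n$, where $\hat\mu$ is the empirical distribution of the $n$ input pairs.*

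The lower bound needs more notation. Let $(X,Y)\sim\mu^n$, and run any protocol in which Alice is deterministic and Bob may use private coins. Let $P$ be the law of $(X,Y,\Pi)$, and let $A(\Pi)$ be the set of strings consistent with Alice's messages.

For $j\notin S\subseteq[n]$ and a bit $x$, form a string that agrees with $X$ on $S$, has $x$ at position $j$, and has each other bit $l$ drawn afresh from $\mu(\cdot|Y_l)$. Let $\ell_x(j,S)$ be the probability that this string lies in $A(\Pi)$. By Bayes' rule,
$$P(X_j=x\mid X_S,Y,\Pi)\ \propto\ \mu(x|Y_j)\,\ell_x(j,S).\tag{1}$$
Given $\delta>0$, call $(j,S)$ *open* if $\delta\le\ell_1/\ell_0\le1/\delta$. For an ordering $\prec$ of $[n]$, let $S_j$ be the set of predecessors of $j$. With $\prec$ uniform, define two functions of $(X,Y,\Pi)$:
$$N=\mathbf E_\prec\,\#\{j: Y_j\text{ is wanted and }(j,S_j)\text{ is open}\},\qquad \iota=\log\frac{P(X|Y\Pi)}{P(X|Y)}+\log\frac{P(Y|X\Pi)}{P(Y|X)}.$$

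**Lemma 4** (Appendix C). *Suppose $\mu(0,*),\mu(1,*)>0$, and let $\eta>0$. The following holds for all sufficiently small $\delta$, depending only on $\mu$ and $\eta$. If $Q\le2^{\delta n}P$ is a probability distribution with $\mathbf E_QN\le\delta n$, then $\mathbf E_Q\,\iota\ge(\mathrm{IC}(\mu)-\eta)n$.*

### 2.2 The Constant $\kappa(f)$

Remove the jump positions of $f$ from $[0,1]$. The *gap* is the remaining interval that contains $1/2$. Let $\phi^-\le\phi^+$ be the jump positions at its ends. If only one end is a jump, both symbols denote that jump. If $1/2$ is itself a jump position, the gap is empty and $\phi^\pm=1/2$.

Use one idle label $*$ and two wanted labels $-$ and $+$. Define $\kappa(f)=\kappa(\phi^-,\phi^+)$ as the maximum of $\mathrm{IC}(\mu)$ over distributions in which the wanted labels have densities $\phi^-$ and $\phi^+$. By Lemma 2,
$$\kappa(\phi^-,\phi^+)=\max\big[F(a,b,c,d)+w_-h(\phi^-)+w_+h(\phi^+)\big].\tag{2}$$
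The maximum is over $a,c,w_-,w_+\ge0$ with sum 1, where $d=w_-\phi^-+w_+\phi^+$ and $b=w_-+w_+-d$. It is continuous in $(\phi^-,\phi^+)$.

**Lemma 5.** *If $*$ is the only idle label and every wanted label has density outside the gap, then $\mathrm{IC}(\mu)\le\kappa(f)$.*

*Proof.* We may assume $b+d>0$. Let $q=d/(b+d)$.

If $q$ is in the gap, there are densities on both sides of the gap, so the gap is $(\phi^-,\phi^+)$. Outside this interval, $h$ lies below the line through the points $(\phi^\pm,h(\phi^\pm))$. Replace the wanted labels by two labels of densities $\phi^\pm$, keeping $b$ and $d$ fixed. By Lemma 2 this does not decrease IC.

Otherwise, merge the wanted labels into one label of density $q$, which again does not decrease IC. One of $\phi^\pm$ lies between $q$ and $1/2$. We reach that density by mixing $\mu$ with its image under complementing Alice's bit. By Lemma 1, this does not decrease IC either. ∎

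**The values in the table.** For OR we have $d=0$, and (2) maximizes $h(a,m)-m\chi(M/a)$. This function is concave by Lemma 1 and symmetric in $b,c$. So we may take $b=c$, which gives $\kappa_0$. AND follows by complementing. Lemma 5 now gives $\kappa(f)\ge\kappa_0$ for all $f$, since 0 or 1 lies outside the gap.

For $(\phi^-,\phi^+)=(\phi,1-\phi)$, concavity and symmetry let us take $a=c$ and $w_-=w_+=w/2$. Then $F=h(w)-w$ for $w\le1/2$, and $F=1-w$ otherwise. The maximum of $F+wh(\phi)$ is $\log(1+2^{h(\phi)-1})$.

Finally, $\mathrm{IC}(\mu)\le H(X|Y)$, and $\mathrm{IC}(\mu)=0$ if no wanted label occurs. So $\kappa(f)\le1$, with equality exactly when $1/2$ is a jump position.

## 3 Bit-wise Problems

### 3.1 The Lower Bound

Suppose Theorem 2 fails with $6\eta$ in place of $\eta$, for some small $\eta$. Then there is a sequence of counterexamples with $n,k\to\infty$ and $\gamma\to0$. Pass to a subsequence on which the two jump positions $t_\pm/(k-1)$ that define $\kappa(f)$ converge. In this subsection $\phi^\pm$ denote the limits, and $\kappa=\kappa(\phi^-,\phi^+)$.

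Far along the sequence, the protocols cost at most $C=(\kappa-5\eta)nk$, even with $n$ extra bits. We will find an input distribution and a fixed $\gamma>0$ for which the probability bound of Theorem 2 holds against every deterministic protocol of cost $C$. Averaging over the coins then gives a contradiction.

#### 3.1.1 Proof Idea and the Hard Distribution

Most columns will have independent entries, which lets us measure information. A few will be planted on one side or the other of a jump, which lets us force errors. A cheap protocol leaves many ordinary columns unresolved, and each of these could have been a planted column that it answers wrongly.

Choose $\mu_0$ with wanted densities $\phi^\pm$, with $\mu_0(0,*),\mu_0(1,*)>0$, and with $\mathrm{IC}(\mu_0)\ge\kappa-\eta$.

Call $k'=k-o(k)$ of the players *free* and the others *padding*. For $\sigma\in\{-,+\}$ put $s_\sigma=\lfloor\phi^\sigma(k'-1)\rfloor$. We choose $k-k'$ to grow faster than $1+\max_\sigma|t_\sigma-\phi^\sigma(k-1)|$. This ensures $0\le t_\sigma-s_\sigma\le k-k'$, also when $\phi^\sigma\in\{0,1\}$. Fix a padding pattern with $t_\sigma-s_\sigma$ ones for each $\sigma$, and the all-zero pattern for $*$.

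Let $\zeta>0$ be a small constant. Draw the columns independently as follows.

- With probability $1-\zeta$ the column is *ordinary*. Draw a label $y$ from $\mu_0$ and use its padding pattern. Give the free players independent bits from $\mu_0(\cdot|y)$.
- With probability $\zeta$ the column is *planted*. Choose $\sigma\in\{-,+\}$ and $u\in\{0,1\}$ uniformly, and use the padding pattern of $\sigma$. Give the free players a uniformly random pattern with $s_\sigma+u$ ones. With probability $1/2$, complement the free bits.

Let $\Omega_j$ be the label of column $j$ if it is ordinary, and its entire contents if it is planted. Given $\Omega$, all entries are independent.

For player $i$, let $Y^i_j$ be the label if column $j$ is ordinary. If it is planted, let $Y^i_j$ be one of two new idle labels, according to the value of $X_{ij}$. Given $Y^i$, the row $X_i$ is independent of $\Omega$ and the other rows.

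Because of the random complementation, $(X_i,Y^i)\sim\mu^n$ for every free player, where $\mu$ does not depend on $n$, $k$ or $i$. Fix $\zeta$ so small that $\mathrm{IC}(\mu)\ge\kappa-2\eta$. Then fix $\delta\le\eta/5$ as in Lemma 4.

#### 3.1.2 The Proof

Fix a deterministic protocol of cost $C$, and let $P$ be the resulting joint law. Player $i$ can be viewed as Alice, talking to a Bob who holds $Y^i$ and privately samples the other rows. This defines $\ell^i_x$, $N_i$ and $\iota_i$ as in Section 2.1.

**Lemma 6.** *If $Q\le2^{\delta n}P$, then $\sum_{i=1}^k\mathbf E_Q\,\iota_i\le C+(2k+1)\delta n$. Also $\mathbf E_Q\,\iota_i\ge-2\delta n$ for each $i$.*

*Proof.* The reciprocal of each ratio in the definition of $\iota_i$ has $P$-mean at most 1. So the second claim follows from (F2).

Let $\alpha_i$ be the probability, given $Y^i$, that a fresh row lies in $A_i(\Pi_i)$. Let $\beta_i$ be the product, over the bits that player $i$ receives, of the probability of that bit given $Y^i$ and the player's earlier view. Then $P(\Pi_i|X_iY^i)=\beta_i$, and Bayes' rule gives
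$$\iota_i=\log\frac1{\alpha_i}+\log\frac{\beta_i}{P(\Pi_i|X_i)}.$$

For $0\le i\le k$, let $C_i$ be the number of bits that party $i$ receives. Let $\rho_i$ be the product of their probabilities given $\Omega$ and the *entire* earlier transcript. The rows are independent given $\Omega$, so
$$\prod_{i=1}^k\alpha_i=P(\Pi|\Omega)=\prod_{i=0}^k\rho_i.$$
Therefore
$$\sum_{i=1}^k\iota_i=\sum_{i=0}^kC_i+\log\frac{2^{-C_0}}{\rho_0}+\sum_{i=1}^k\log\frac{\beta_i}{\rho_i}+\sum_{i=1}^k\log\frac{2^{-C_i}}{P(\Pi_i|X_i)}.$$

The first sum is at most $C$. Each of the $2k+1$ ratios has $P$-mean at most 1. For the first two kinds, multiplying $P(\Pi|\Omega)$ by the ratio gives the probability of $\Pi$ under another random walk down the tree, in which one party's incoming bits follow a different rule. For the last kind, use Kraft's inequality: given $X_i$, the view is determined by the received bits, and these strings form a prefix-free set. Now apply (F2) to each ratio. ∎

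**Lemma 7.** *The event $\mathcal G=\{\sum_{i\text{ free}}N_i\le\delta^2nk'\}$ has probability less than $2^{-\delta n}$.*

*Proof.* Otherwise $Q=P(\cdot|\mathcal G)$ satisfies $Q\le2^{\delta n}P$. At least $(1-\delta)k'$ free players have $\mathbf E_QN_i\le\delta n$. Lemmas 4 and 6 then give
$$C\ge(1-\delta)(\kappa-3\eta)nk'-(4k+1)\delta n\ge(\kappa-4\eta-o(1))nk,$$
a contradiction. ∎

Fix an ordering $\prec$. Let $Z_j$ be the number of free ones in column $j$. Let $\bar Z_j$ be its conditional mean given $\Omega$, $\Pi$ and the columns in $S_j$. An ordinary column $j$ with wanted label $\sigma$ is *loose* if

1. $(j,S_j)$ is open for at least $\delta^2k'/2$ free players, and
2. $|\bar Z_j-\phi^\sigma k'|\le2L\sqrt{k'}$, where $L$ is a large constant.

Let $D$ be the number of planted columns on which the output is wrong, and put $p_w=P(D=w)$.

**Lemma 8.** *For a suitable $L=L(\delta)$, a uniform ordering, and every $w$,*
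$$\mathbf E\big[\mathbf 1_{D=w}\cdot\#\{\text{loose columns}\}\big]\ge n\big(\delta^2p_w/4-2^{1-\delta n}\big).$$

*Proof.* Outside $\mathcal G$, the number of wanted columns satisfying condition 1, averaged over $\prec$, is at least $\delta^2n/2$.

Now fix $\prec$. A wanted column violating condition 2 has $|Z_j-\phi^\sigma k'|>L\sqrt{k'}$ or $|Z_j-\bar Z_j|>L\sqrt{k'}$. By Chebyshev's inequality, the first event has probability at most $L^{-2}$ given $\Omega$ and the earlier columns. The second has probability at most $L^{-2}$ given $\Omega$, $\Pi$ and the earlier columns, because the rows remain independent under this conditioning. In each case the conditioning determines the earlier events of the same kind.

Hence more than $\delta^2n/4$ wanted columns violate condition 2 with probability at most $2\cdot2^nL^{-\delta^2n/4}$. This is at most $2^{-n}$ for large $L$. By Lemma 7, the expectation in the statement is at least
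$$\tfrac{\delta^2n}{2}(p_w-2^{-\delta n})-\tfrac{\delta^2n}{4}p_w-n2^{-n},$$
which implies the claim. ∎

We need the local limit theorem for a sum $Z$ of independent Bernoulli variables with variance $v$ (due to Platonov; see [Pit]). Uniformly over the summands and over integers $s$,
$$\sqrt{2\pi v}\,\Pr[Z=s]=e^{-(s-\mathbf EZ)^2/(2v)}+O(v^{-1/2}).\tag{3}$$

**Lemma 9.** *There is a constant $\theta>0$ such that, for every ordering and all $j,w$,*
$$P(D=w+1,\ j\text{ is planted and wrong})\ge\theta\,P(D=w,\ j\text{ is loose}).$$

*Proof.* Let $R$ consist of $\Omega_{-j}$, the columns in $S_j$, and $\Pi$. It determines all the numbers $\ell^i_x(j,S_j)$, the output at $j$, and the number of wrong planted columns other than $j$. It also determines whether $j$ would be loose if it were ordinary with label $\sigma$. Fix $\sigma$ and a value of $R$ for which this happens with positive probability.

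Given $\Omega_{-j}$ and the columns in $S_j$, if column $j$ equals $z\in\{0,1\}^k$ then the fixed transcript has probability
$$\Lambda(z)=\prod_i\ell^i_{z_i}(j,S_j).$$
This holds however column $j$ was generated. Let $\lambda$ be the law of an ordinary column with label $\sigma$. Let $\lambda_u$ be the law of an uncomplemented planted column with choices $(\sigma,u)$. We claim that
$$\mathbf E_{\lambda_u}\Lambda\ge\theta'\,\mathbf E_\lambda\Lambda\qquad(u=0,1)\tag{4}$$
for a constant $\theta'>0$.

If $\phi^\sigma=0$, then $\lambda=\lambda_0$ is a point mass. For $u=1$, the ratio of the two expectations is the average of $\ell^i_1/\ell^i_0$ over the free players. By condition 1 this is at least $\delta^3/2$. The case $\phi^\sigma=1$ is symmetric.

If $0<\phi^\sigma<1$, then $\lambda_u$ is $\lambda$ conditioned on $Z_j=s_\sigma+u$. The ratio is therefore the posterior probability of this event divided by its prior probability. The prior probability is $O(1/\sqrt{k'})$. The posterior is a product distribution. By (1) and condition 1, it gives $Z_j$ variance $\Theta(k')$. By condition 2, its mean is within $O(\sqrt{k'})$ of $s_\sigma+u$. So the posterior probability is $\Omega(1/\sqrt{k'})$ by (3). This proves (4).

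A column from $\lambda_u$ has total weight $t_\sigma+u$, so the output at $j$ is wrong for at least one $u$. That kind of column is chosen with probability $\zeta/8$. Replacing the ordinary column by it, with the same value of $R$, raises $D$ by exactly one. Summing (4) over $\sigma$ and the values of $R$ with $w$ other errors proves the lemma, with $\theta=\zeta\theta'/8$. ∎

*Proof of Theorem 2.* Sum Lemma 9 over $j$, average over orderings, and apply Lemma 8:
$$(w+1)\,p_{w+1}\ge\theta n\big(\delta^2p_w/4-2^{1-\delta n}\big).$$
For large $n$, it follows that $p_{w+1}\ge2p_w$ whenever $p_w\ge2^{-\delta n/2}$ and $w+1\le\theta\delta^2n/16$.

Let $\gamma=\min(\delta/4,\ \theta\delta^2/80)$. If $P(D\le\gamma n)>2^{-\gamma n}$, then some $w\le\gamma n$ has $p_w\ge2^{-2\gamma n}$. We can then double $\lceil3\gamma n\rceil$ times and obtain a probability above 1. So $P(D\le\gamma n)\le2^{-\gamma n}$, and the protocol has at least $D$ wrong coordinates. ∎

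### 3.2 Multiparty AND/OR

We describe all protocols in the coordinator model. In the message-passing model, player 1 acts as the coordinator.

*Proof of Theorem 1.* The lower bounds follow from Theorem 2 and Section 2.2. For majority, the upper bound $nk$ is trivial. AND reduces to OR by complementing, so it remains to give a protocol for OR.

Fix $\eta>0$. The coordinator visits the players in order, labelling a coordinate as wanted if no 1 has been confirmed there. With player $i$, it runs the protocol of Lemma 3 and obtains a set $T$ of claimed new ones. It sends $T$ back using $nh(|T|/n)+O(\log n)$ bits. The player replies with one bit saying whether it has ones on all of $T$. If so, those coordinates become confirmed. The output is the set of confirmed coordinates.

No coordinate is ever confirmed falsely. For each nonzero column, fix one player holding a 1 in it. The output is right if the runs with these at most $n$ players succeed. So the error is at most $n2^{-\Omega(n)}$, however large $k$ is.

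Let $d_in$ be the number of wanted coordinates at which player $i$ has a 1. A successful run confirms all of them, so
$$\mathbf E\sum_id_i\le1+k2^{-\Omega(n)}=o(k).$$
By Lemmas 1 and 3, there is a $\xi>0$ such that a visit with $d_i\le\xi$ has conditional expected cost at most $(\kappa_0+2\eta)n$. With probability $1-o(1)$, only $o(k)$ visits have $d_i>\xi$.

Every visit costs $O(n)$, so by Azuma's inequality the total is at most $(\kappa_0+3\eta)nk$ with probability $1-o(1)$. The coordinator opens each visit with a continue-or-stop bit, and stops once this budget is exceeded. Since $\eta$ is arbitrary, the theorem follows. ∎

### 3.3 General Symmetric Functions

*Proof of Theorem 3.* The coordinator reads the rows of $o(k)$ random players and estimates the fraction of ones in each column. If $\log n=o(k)$, Hoeffding's inequality lets us choose the sample size and $\xi=o(1)$ so that all estimates are within $\xi$, with probability $1-o(1)$. Without that assumption, the same holds for all but $o(n)$ columns.

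The complement of the gap consists of at most two closed intervals, and we use one wanted label for each. A column whose estimate is within $\xi$ of such an interval gets that interval's label. Every other column is idle. For an idle column with an accurate estimate, no jump separates the possible weights, so the coordinator already knows the value of $f$.

The coordinator now runs the protocol of Lemma 3 with every player. All runs succeed except with probability $k2^{-\Omega(n)}=o(1)$, and then it knows every wanted column completely.

Let $\hat\mu_i$ be the empirical distribution for player $i$, and let $\bar\mu$ be the average of these. Then $\bar\mu$ is within $o(1)$ of a distribution whose wanted densities lie outside the gap. Lemmas 1 and 5 give
$$\frac1k\sum_i\mathrm{IC}(\hat\mu_i)\le\mathrm{IC}(\bar\mu)\le\kappa(f)+o(1).$$
As in Section 3.2, concentration and a stopping rule give worst-case cost $(\kappa(f)+2\eta)nk$. Let $\eta\to0$ slowly. ∎

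## 4 Applications

**Distinct elements.** Listing the union of $k$ subsets of $[n]$ costs $(\kappa_0\pm o(1))nk$ bits. By Theorem 2, allowing $o(n)$ wrong entries in the list does not lower the constant.

**Heavy hitters.** Fix $0<\phi<1$. When $\log n=o(k)$ and $\log k=o(n)$, listing the elements held by at least $\phi k$ sites costs $(\kappa(\phi,\phi)\pm o(1))nk$ bits. Sending all the data is asymptotically optimal only for $\phi=1/2$.

**Disjointness.** Deciding whether the $k$ sets have a common element also costs $\Theta(nk)$ [BEOPV], but with a smaller constant. So no lower bound for disjointness could by itself give the constant in Theorem 1.

**Proposition 10.** *For fixed $\varepsilon>0$ and all large $n,k$, the $k$-party disjointness problem has $R^\varepsilon\le0.476\,nk$.*

*Proof.* After complementing, we must decide whether the OR is all ones. Split the coordinates into a large constant number of nearly equal blocks. For each block independently, postpone a random 3% of the players and compute the OR of the rest.

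If the full OR is all ones, each coordinate is still uncovered with probability at most $0.03$. By independence of the blocks, at most $0.031n$ coordinates are then uncovered, with probability at least $1-\varepsilon/2$. So the coordinator answers "no" if it sees more.

Otherwise it sends each block's uncovered set to that block's postponed players, who return their bits on it. By concavity of $h$, the total cost divided by $nk$ is at most
$$0.97\kappa_0+0.03\,(h(0.031)+0.031)+o(1)<0.476.\qquad∎$$

## 5 Concluding Remarks

For symmetric bit-wise problems in the range of Theorem 3, the $k$-party cost is asymptotically $k$ times the cost of one two-party problem. Direct messages between players do not change the leading term.

### 5.1 Limitations and Future Directions

Theorem 1 needs no relation between $n$ and $k$. The corresponding statement for all symmetric functions is false.

**Proposition 11.** *Let $f(t)=0$ for $k/4<t<3k/4$, and $f(t)=t\bmod2$ otherwise. Then $\kappa(f)<0.91$ for large $k$. However, if $n\to\infty$ and $k\ge16^n$, then $R^{1/3}(f^n)=(1-o(1))nk$ in the coordinator model.*

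*Proof.* We have $\kappa(f)\to\log(1+2^{h(1/4)-1})<0.91$.

Give each column density $1/8$ or $7/8$, uniformly and independently, and then draw the entries independently. Every row is uniform on $\{0,1\}^n$. With probability $1-o(1)$, the correct output is the XOR of the rows.

Fix a deterministic protocol with error at most $1/3$ on this distribution, and fix $\eta>0$. Given the densities and the transcript, the rows are independent, and each member of $A_i(\Pi_i)$ has probability at least $8^{-n}$. Suppose at least $\eta k$ of these sets have two or more members. Then some column has at least $\eta k/n$ entries that take each value with probability at least $8^{-n}$. Its parity has bias at most $(1-2\cdot8^{-n})^{\eta k/n}=o(1)$.

Hence, with probability at least $1/3-o(1)$, all but $\eta k$ of the sets $A_i(\Pi_i)$ are singletons. By counting views, a given player has both a singleton and a view of length at most $(1-\eta)n$ with probability at most $2^{-\eta n}$. So with probability $1-o(1)$, at most $\eta k$ players have both. The cost is therefore at least $(1-2\eta)(1-\eta)nk$. ∎

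Three questions remain open here:

- Is $\kappa(f)$ the constant for exact computation of every symmetric $f$ when $k=O(\log n)$? We prove the lower bound in this range, but our general protocol may get $o(n)$ coordinates wrong.
- What are the constants for bounded $k$?
- What is the constant for $k$-party disjointness?

## Appendix A. Omitted Proof of the Formula for 2-BITS (Lemma 2)

By Lemma 1 we may assume that $\mu$ has full support. In this appendix we use natural logarithms, and we extend entropies homogeneously to nonnegative measures.

For a node $v$ of a protocol, put $\mu_v(x,y)=\mu(x,y)\Pr[v\mid x,y]$. With $\mathcal H=H(X|Y)+H(Y|X)$,
$$\mathrm{IC}_\mu(\tau)=\mathcal H(\mu)-\sum_{v\text{ leaf}}\mathcal H(\mu_v).$$
Let $\bar Y$ record whether $Y$ is wanted. The law of $(X,\bar Y)$ is the matrix $\bar\mu=\begin{pmatrix}a&b\\c&d\end{pmatrix}$, whose first column is the idle one. Put
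$$V=h(a,c)+h(a,b)+h(c,d)-F.$$
We must show that the supremum of the leaf sum over valid protocols is $V(\bar\mu)+H(Y|X\bar Y)$.

In region I, $V=h(a,b)+h(c,d)$. In region II,
$$V=h(a,M)+m\chi(M/a)+\tfrac{bc}a\,g(r),$$
which is invariant under the transposition $b\leftrightarrow c$. Region III is obtained from region II by swapping the rows.

**Step 1: $V$ is $C^1$ on positive matrices.** Let $\psi(t)=t-\ln(1+t)$. Then $\chi'(z)=-\psi(1/z)$ and $g'(r)=2r\ln(1+1/r)$. In region II with $c\ge b$, put $E=\psi(a/c)-\psi(r)$. Differentiation gives
$$V_a=\ln(1+\tfrac ca)+\tfrac{bc}{a^2}E,\qquad V_b=\ln(1+\tfrac ac)-\tfrac caE,$$
$$V_c=\ln(1+\tfrac ac)-\tfrac baE,\qquad V_d=\ln(1+\tfrac1r).$$
At $b=c$ we have $V_b=V_c$, so this gradient agrees with that of the transposed formula.

On the boundary $ab=cd$ of region II, we have $c\ge b$ and $r=a/c=d/b$. So $E=0$, and the gradient is that of $h(a,c)+h(b,d)$. This function is invariant under swapping the rows, so the gradients from II and III agree.

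By transposition, the gradient on the boundary $ac=bd$ is that of $h(a,b)+h(c,d)$, as in region I. Swapping the rows handles the boundary between I and III. The values also agree on all these boundaries, by Euler's identity for homogeneous functions.

**Step 2: concavity.** We claim that $V$ is concave on each cone where $c/a$ is fixed, and also along scalings of the rows. By Step 1, it suffices to check each piece. Region I is clear, and region III follows from region II.

In region II, fix $z=c/a$. The term $zb\,g(\sqrt{d/(zb)})$ is concave in $(b,d)$, because $\frac{d}{dt}g(\sqrt t)=\ln(1+t^{-1/2})$ is decreasing. The other two terms form a homogeneous function of $(a,b)$. It is linear for $b\le c$. For $b\ge c$, its second derivative in $b$ is
$$\frac{a(c-b)}{b^2(a+b)}\le0.$$
This proves concavity when $c/a$ is fixed. By transposition, the region II formula is also concave when $b/a$ is fixed, which covers scalings of the rows.

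Now let a row or column tend to zero, with $r$ bounded away from $0$ and $\infty$. The formulas give the following limits, which we take as boundary values of $V$.

| vanishing part | row $x=1$ | row $x=0$ | wanted column | idle column |
|---|---|---|---|---|
| limit of $V$ | $h(a,b)$ | $h(c,d)$ | $h(a,c)$ | $0$ |

Each of these is concave and homogeneous.

**Step 3: no protocol does better.** A message from Alice splits $\bar\mu_v$ into two row scalings of it. A message from Bob splits it into two matrices whose idle columns are proportional. By Step 2 and homogeneity, in both cases
$$V(\bar\mu_v)\ge V(\bar\mu_{v0})+V(\bar\mu_{v1}).$$
The concave homogeneous function $H(Y|X\bar Y)$ satisfies the same inequality. At a leaf of a valid protocol, a row or the wanted column vanishes, and there $V+H(Y|X\bar Y)=\mathcal H$. Summing over the tree bounds the leaf sum as required.

**Step 4: a matching protocol.** Let Bob use only $\bar Y$. Then the term $H(Y|X\bar Y)$ is preserved exactly, so it suffices to find splits whose total loss in $V$ is arbitrarily small. In region I, Alice sends her bit, with no loss. By symmetry it remains to treat region II.

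If $c>b$, an idle Bob announces that he is idle with probability $1-b/c$, ending the protocol. If $b>c$, Alice announces a zero, when she has one, with probability $1-c/b$. The formula for $V$ shows that neither move loses anything. The remaining matrix lies in region II and has the form $(a,b,b,d)$ with $a\ge d$.

Now follow the matrices $(as^2,bs,bs,d)$ from $s=1$ down to $s=\sqrt{d/a}$ in $K$ equal steps. In a step from $s$ to $s'$, Alice announces a zero with probability $1-s'/s$. Then an idle Bob announces that he is idle with the same probability. All intermediate matrices stay in region II.

Bob's move loses nothing. At a matrix with $b=c$, the derivative of $V$ under scaling the first row is the entropy of that row, as one sees from the side $b\ge c$. By Step 1 the gradient is locally Lipschitz, so Alice's move loses $O(K^{-2})$. The last matrix lies in region I. The total loss is $O(1/K)$, which tends to zero. ∎

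## Appendix B. Omitted Proof of the Upper Bound for 2-BITS (Lemma 3)

We use the sampling theorem of Braverman and Rao [BR]. Suppose a sender knows a distribution $p$ and a receiver knows a distribution $q$. Then there is a public-coin protocol in which the sender obtains a sample from $p$, and the receiver obtains the same sample except with probability $\epsilon$. Its expected cost is
$$\mathrm{KL}(p\|q)+2\log(1/\epsilon)+O\big(\sqrt{\mathrm{KL}(p\|q)}+1\big).$$

Let $\xi>0$ be small. The parties exchange their inputs on a constant number of random coordinates. They form $\mu$ by mixing the observed distribution, with weight $1-\xi$, and the uniform distribution, with weight $\xi$. With enough samples, $\mu\ge(1-\xi)\hat\mu$ pointwise except with probability $\xi^2$.

Only finitely many $\mu$ can arise. For each, fix a valid protocol $\tau_\mu$ with $\mathrm{IC}_\mu(\tau_\mu)\le\mathrm{IC}(\mu)+\xi$. Pad these protocols so that each has $K$ alternating one-bit messages.

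The parties run $n$ independent copies of $\tau_\mu$ in parallel. In each round, $p$ is the true law of the next $n$ bits. The law $q$ is the receiver's prediction from its own input, the transcript and the prior $\mu$. They transmit the bits by the sampling theorem, with $\epsilon=2^{-\xi n/K}$. If the communication ever reaches $n/\xi$, they stop and Alice sends her whole input. This cap multiplies the cost by at most $1+\xi$. By validity, the error is at most $K\epsilon$.

Let $\Delta(x,y)\ge0$ be the expected sum of the divergences in one copy on input $(x,y)$. It is finite because $\mu$ has full support, and the chain rule gives $\mathbf E_\mu\Delta=\mathrm{IC}_\mu(\tau_\mu)$. Rounds not preceded by a failure cost at most $n\,\mathbf E_{\hat\mu}\Delta+2\xi n+O(\sqrt n)$ in expectation. If $\mu\ge(1-\xi)\hat\mu$, then the two distributions are within distance $\xi$, and
$$\mathbf E_{\hat\mu}\Delta\le\frac{\mathrm{IC}(\mu)+\xi}{1-\xi}.$$
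Because of the cap, bad estimates and failures add only $O(\xi n)$ to the expected cost. The lemma follows from the continuity of IC by taking $\xi$ small. ∎

## Appendix C. Omitted Proof of the Lower Bound for 2-BITS (Lemma 4)

We extract a valid one-coordinate protocol from $Q$. In this appendix $o(1)$ tends to zero with $\delta$, uniformly in $n$ and the protocol. Entropies are under $Q$ unless marked otherwise. By (F2) and the chain rule, every marginal or conditional divergence of $Q$ from $P$ is at most $\delta n$.

Make the following choices independently of one another and of $(X,Y,\Pi)$: a uniform $J\in[n]$, uniform numbers $u_l\in[0,1]$ for $l\ne J$, and a uniform point of the band
$$\{(s,t):0\le t\le s\le1,\ s-t\le\sqrt\delta\}.$$
Put
$$S=\{l\ne J:u_l\le s\},\qquad T=\{l\ne J:u_l\ge t\},\qquad W=(J,S,T,X_S,Y_T).$$
The joint density of $(s,t)$ is at most $2/\sqrt\delta$. Each marginal density is at most $1+\sqrt\delta$, so each marginal is within $\sqrt\delta$ of uniform. If $s$ were exactly uniform, $S$ would be the set of predecessors of $J$ in a uniform ordering. The same holds for $t$ and $T$. The chain rule therefore gives
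$$H(X_J|Y_JW\Pi)\ge\tfrac1nH(X|Y\Pi)-o(1),\qquad H(Y_J|X_JW\Pi)\ge\tfrac1nH(Y|X\Pi)-o(1).\tag{5}$$

**Step 1: the input is nearly distributed as $\mu$.** For $\nu$ supported within the support of $\mu$, let
$$\Psi(\nu)=\mathbf E_\nu\Big[\log\frac{\nu(x|y)}{\mu(x|y)}+\log\frac{\nu(y|x)}{\mu(y|x)}\Big].$$
This function is continuous and nonnegative. If it vanishes, then on the support of $\mu$ the ratio $\nu/\mu$ is a function of $x$ alone, and also a function of $y$ alone. Both bits occur with the label $*$, so this forces $\nu=\mu$.

Let $\nu_W$ be the law of $(X_J,Y_J)$ given $W$. Conditioning further on all of $Y$ can only increase the first term of $\mathbf E\Psi(\nu_W)$. The chain rule then bounds that term by $2\delta$. The second term is symmetric. By compactness, the expected distance from $\nu_W$ to $\mu$ is $o(1)$.

In particular, $\mathbf E_Q\log(1/P(X|Y))=n(H_\mu(X|Y)\pm o(1))$, where $H_\mu$ refers to one coordinate. Also $\mathbf E_Q\log(1/P(X|Y\Pi))\le H(X|Y\Pi)+\delta n$. The same holds with $X$ and $Y$ exchanged. Together with (5), this gives
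$$\tfrac1n\mathbf E_Q\,\iota\ge H_\mu(X|Y)+H_\mu(Y|X)-H(X_J|Y_JW\Pi)-H(Y_J|X_JW\Pi)-o(1).\tag{6}$$

**Step 2: the transcript nearly comes from a protocol.** Define $\tau_W$ on the original tree as follows. At her node $v$, Alice draws the next bit $B$ from $Q(B|v,W,X_J)$. At his node $v$, Bob draws it from $Q(B|v,W,Y_J)$. Undefined probabilities are set arbitrarily.

Compare the true law of $(W,X_J,Y_J,\Pi)$ with the law obtained by running $\tau_W$ on $\nu_W$. The divergence of the first from the second is
$$\sum_{v\text{ Alice's}}Q(v)\,I(B;Y_J|X_J,W,v)+\sum_{v\text{ Bob's}}Q(v)\,I(B;X_J|Y_J,W,v).\tag{7}$$

Fix $U\subseteq[n]$. By the rectangle property, at Alice's nodes $P(B|v,X_U,Y)$ does not depend on $Y_U$. Hence
$$\sum_{v\text{ Alice's}}Q(v)\,I(B;Y_U|X_U,Y_{[n]\setminus U},v)\le\sum_vQ(v)\,\mathbf E\big[\mathrm{KL}(Q_{B|v,X_U,Y}\|P_{B|v,X_U,Y})\mid v\big]\le\delta n.\tag{8}$$

Now fix $s$, regard $t$ as the missing number $u_J$, and put $U=\{l:u_l\le s\}=S\cup\{J\}$. Expand the left side of (8) by the chain rule, revealing $Y_U$ in decreasing order of $u_l$. The term for $J$ is the first sum in (7), for the given $J,S,T$. So this sum, averaged over $J$ and the other $u_l$ and integrated over $t\in[0,s]$, is at most $\delta$. Its average over the band is therefore at most $2\sqrt\delta$. The second sum is symmetric, with $t$ fixed and $s$ regarded as $u_J$.

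Let $\hat Q$ be the law obtained by drawing $W$ and then running $\tau_W$ on an independent input from $\mu$. By Pinsker's inequality and Step 1, $\hat Q$ is within $o(1)$ of the true law. Applying (F1) to (6) gives
$$\tfrac1n\mathbf E_Q\,\iota\ge\mathbf E_W\,\mathrm{IC}_\mu(\tau_W)-o(1).\tag{9}$$

**Step 3: making the protocol valid.** Since $S\cup T=[n]\setminus\{J\}$, the pair $(W,\Pi)$ determines whether $(J,S)$ is open. Extend $\tau_W$ as follows. If $(J,S)$ is not open, Alice sends her bit. If it is open, Bob says whether his label is wanted, and if so Alice sends her bit. The extended protocol is valid on all inputs.

Given $(W,\Pi)$, the added messages take at most three values. We show that each party can predict them with probability $1-o(1)$.

First, the probability that $(J,S)$ is open and $Y_J$ is wanted is at most $2\mathbf E_QN/n\le2\delta$. This handles the open case for both parties.

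In the other case Alice knows her own bit, and Bob predicts the value favoured by (1), which is a function of $(W,\Pi,Y_J)$. Under the $P$-posterior, this prediction errs with probability $O_\mu(\delta)$. By the chain rule, the average divergence of $Q(X_J|X_S,Y,\Pi)$ from that posterior is at most $2\delta$. So by Pinsker's inequality, the prediction errs with probability $o(1)$ under $Q$.

These bounds carry over to $\hat Q$. By Fano's inequality, the added messages increase the average information cost by $o(1)$. Thus $\mathrm{IC}(\mu)\le\mathbf E_W\,\mathrm{IC}_\mu(\tau_W)+o(1)$, and the lemma follows from (9). ∎
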